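# Turán numbers of grids: the sharp dependence on the side length, and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for large $n$, the Turán number of the $t\times t$ grid is $\Theta(\sqrt t\,n^{3/2})$ with absolute implied constants. The best previous upper bound was $5t^{3/2}n^{3/2}$. This answers a question of Bradač, Janzer, Sudakov and Tomon. We also prove that the $d$-dimensional grid has Turán number $O(n^{2-1/(2d-2)})$, improving the exponent $2-1/(2d)$.

## 1. Introduction

Let $P_t$ be the path on $t$ vertices and let $\Box$ denote the Cartesian product. Write $F_t=P_t\Box P_t$, and write $F_t^{(d)}$ for the product of $d$ copies of $P_t$.

### Known results

Bradač, Janzer, Sudakov and Tomon [2] proved that $\mathrm{ex}(n,T\Box P)=\Theta(n^{3/2})$ for every nontrivial tree $T$ and path $P$. For the grid they obtained
$$\Omega(t^{1/2}n^{3/2})\le \mathrm{ex}(n,F_t)\le e^{O(t^5)}n^{3/2},$$
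and they asked for the correct dependence on $t$. Gao, Janzer, Liu and Xu [6] improved the upper bound to $5t^{3/2}n^{3/2}$ for large $n$, and asked for the correct power of $t$. Wang and Yang [12] proved that $\mathrm{ex}(n,T\Box S)=O(n^{3/2})$ for any two trees, with leading constant $O(|V(T)||V(S)|)$. Sun and Yuan [11] found the leading constant for most products of two stars.

In higher dimensions, it is conjectured in [2] that $\mathrm{ex}(n,F_t^{(d)})=O(n^{2-1/d})$. For $d\ge3$ and $t\ge4$, the best exponent we know of in the literature is $2-1/(2d)$. It comes from the maximum degree theorem of Füredi [5] and Alon, Krivelevich and Sudakov [1]. A theorem of Sudakov and Tomon [10] improves this bound to $o(n^{2-1/(2d)})$. For the hypercube $Q_d=F_2^{(d)}$, see Janzer and Sudakov [7].

### New results

**Theorem 1.** *For fixed integers $k\ge t\ge2$, as $n\to\infty$,*
$$\Big(\tfrac12\sqrt{t-1}-o(1)\Big)n^{3/2}\le \mathrm{ex}(n,P_t\Box P_k)\le\Big((2+\sqrt2)\sqrt t+o(1)\Big)n^{3/2}.$$

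The upper bound is new. It shows that the correct power of $t$ is $1/2$, and its leading constant does not depend on the longer side $k$.

The lower bound is the construction of [2, Section 3]. It is shown there that the $(t-1)$-blow-up of a $C_4$-free graph contains no $F_t$. The stated constant follows from $\mathrm{ex}(m,C_4)=(\frac12+o(1))m^{3/2}$ [4].

**Theorem 2.** *Let $T$ and $S$ be trees, let $F$ be a Cartesian product of paths, and put $r=\Delta(F)+2$. Then*
$$\mathrm{ex}(n,F\Box T\Box S)=O(n^{2-1/r}).$$
*In particular, for all $d\ge2$ and all $t$,*
$$\mathrm{ex}(n,F_t^{(d)})=O(n^{2-1/(2d-2)})\qquad\text{and}\qquad \mathrm{ex}(n,Q_{d-2}\Box T\Box S)=O(n^{2-1/d}).$$

The case $F=K_1$ is the theorem of Wang and Yang on products of two trees. The last bound gives the conjectured exponent for $t\times t\times2\times\dots\times2$ grids. For the full three-dimensional grid, the exponent drops from $11/6$ to $7/4$. We do not reach the conjectured $5/3$.

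### Methods

Call two vertices *twins* if they have $\Omega(\sqrt n)$ common neighbours. To prove Theorem 1, we distinguish two cases. If neighbourhoods often contain many twins, we build the grid diagonal by diagonal, as one would in a blow-up. Otherwise we build it row by row. The key point in the second case is Lemma 7: in a $K_{s,s}$-free graph, the freedom in choosing the first vertex of a new row propagates along the whole row.

For Theorem 2 we iterate a random ladder construction. We find a pointwise information inequality that is preserved by each iteration.

Several ingredients come from earlier work. Ladders, their half-turn symmetry and the cleaning argument of Lemma 6 are adapted from [2]. Replacing one vertex of a path at a time, and weighting by reciprocal codegrees, appear in [6]. A related distinction between linear and sublinear codegrees is used in [11]. Section 3.2 is the resampling construction of [12], applied to a general Markov chain. Passing to a space of homomorphisms, and the use of entropy, follow work on Sidorenko's conjecture [3, 9].

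We write $\deg_G(u,v)=|N_G(u)\cap N_G(v)|$, allowing $u=v$.

## 2. Proof of Theorem 1

Let $H=P_t\Box P_k$ and $s=tk$, and fix $0<\varepsilon<1$. Throughout this section $n$ is sufficiently large, and implied constants may depend on $t,k,\varepsilon$. We show that every $H$-free graph on $n$ vertices has at most $((2+\sqrt2)\sqrt t+5\varepsilon)n^{3/2}$ edges. Note that such a graph is $K_{s,s}$-free.

### 2.1. Preliminaries

**Lemma 3.** *There is $K=K(t,k,\varepsilon)\ge1$ such that, from any $H$-free graph on $n$ vertices, one can delete at most $\varepsilon n^{3/2}$ edges to make the maximum degree at most $K\sqrt n$.*

*Proof.* By [2], there is $C$ with $\mathrm{ex}(m,H)\le Cm^{3/2}$ for all $m$. Let $U$ consist of the $u=\lceil 2Cn/K\rceil$ vertices of largest degree. All other vertices have degree at most $K\sqrt n$. Partition them into at most $n/u$ sets of size at most $u$. Considering each of these sets together with $U$, we see that at most $(n/u)C(2u)^{3/2}=2^{3/2}Cn\sqrt u$ edges meet $U$. For large $K$ this is at most $\varepsilon n^{3/2}$. Delete these edges. ∎

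For a nonnegative function $\mu$ on vertices, write $\|\mu\|=\max_v\mu(v)$. Put $\varphi(x)=(s^2x)^{1/s^2}$. This function is increasing, concave and continuous, with $\varphi(0)=0$. We use the following weighted form of the Kővári–Sós–Turán argument.

**Lemma 4.** *Let $\mu,\nu$ be nonnegative functions, each with sum at most $1$, on the vertices of a $K_{s,s}$-free graph. Then*
$$\sum_u\sum_{v\in N(u)}\mu(u)\nu(v)\le\varphi(\|\mu\|+\|\nu\|).$$

*Proof.* Call the left side $p$. Put any missing mass on a new isolated vertex. Independently sample $u_1,\dots,u_s$ from $\mu$ and $v_1,\dots,v_s$ from $\nu$. By two applications of Jensen's inequality, all pairs $u_iv_j$ are edges with probability at least $p^{s^2}$. When this happens, two of the $u_i$ or two of the $v_j$ must coincide at a vertex of the original graph. Hence $p^{s^2}\le\binom s2(\|\mu\|+\|\nu\|)$. ∎

We now fix the remaining constants. Put
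$$D=(K/\varepsilon)^k,\qquad \kappa=\Big(\frac{\varepsilon}{4tK}\Big)^k,\qquad \delta=\frac{\kappa}{8skD}.$$
Choose $\eta>0$ so small that the numbers
$$\theta_1=\eta/\varepsilon,\qquad \theta_{i+1}=\varphi(\theta_i+\eta/\varepsilon)\tag{1}$$
satisfy $\theta_i\le\delta$ for all $i\le k$.

From now on, $G$ is an $H$-free graph on $n$ vertices with maximum degree at most $K\sqrt n$. Call $u$ and $v$ **twins** if $u=v$ or $\deg_G(u,v)\ge\eta\sqrt n$. This relation always refers to $G$, even when we pass to subgraphs.

*Every vertex has $O(1)$ twins.* Indeed, suppose $u$ has $M\ge1$ twins other than itself. Apply Lemma 4 with $\mu$ uniform on these twins and $\nu$ uniform on $N_G(u)$. This gives
$$\frac\eta K\le\varphi\Big(\frac1M+\frac1{\eta\sqrt n}\Big),$$
so $M=O(1)$.

### 2.2. Neighbourhoods containing many twins

**Lemma 5.** *One can delete at most $(\sqrt{2t}+\varepsilon)n^{3/2}$ edges from $G$ so that, for all vertices $u$ and $y$, the remaining neighbourhood of $y$ contains fewer than $4t$ twins of $u$.*

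*Proof.* A *cluster* is a set of $4t$ twins of one vertex. For each $y$, choose a maximal family of disjoint clusters in $N_G(y)$, and let $S_y$ be their union. By maximality, deleting all edges $yx$ with $x\in S_y$ gives the required property. It therefore suffices to assume
$$\sum_y|S_y|>(\sqrt{2t}+\varepsilon)n^{3/2}$$
and find a copy of $H$ in $G$.

**Step 1: a rich family of triples.** Let $\mathcal T=\{(x,y,z):x,z\in S_y\}$. By Cauchy–Schwarz, $|\mathcal T|\ge(2t+\varepsilon^2)n^2$. Partition $\mathcal T$ into *lines* in three ways:

- an $x$-line fixes $y,z$ and lets $x$ range over one of the clusters chosen for $y$;
- a $z$-line fixes $x,y$ and lets $z$ range over one of these clusters;
- a $y$-line consists of all triples with given $x,z$.

There are at most $2|\mathcal T|/(4t)+n^2$ lines. Whenever a line has between $1$ and $t-1$ remaining triples, delete them. Each line is treated at most once, so the final family $\mathcal R$ satisfies
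$$|\mathcal R|\ge|\mathcal T|/2-tn^2\ge\varepsilon^2n^2/2.$$

Restrict all lines to $\mathcal R$. Split each nonempty $y$-line into pieces of size between $t$ and $2t-1$, and from now on call these pieces the $y$-lines. Every triple of $\mathcal R$ now lies in one line of each kind, and each of these lines has size between $t$ and $4t$.

**Step 2: strips.** Starting from any $(x_0,y_0,z_0)\in\mathcal R$, move repeatedly within an $x$-line, a $z$-line and a $y$-line:
$$(x_i,y_i,z_i)\to(x_{i+1},y_i,z_i)\to(x_{i+1},y_i,z_{i+1})\to(x_{i+1},y_{i+1},z_{i+1}).$$
Lines have at least $t$ elements, so each new term can be chosen to differ from the preceding $t-1$ terms of its own sequence. We obtain sequences $X=(x_0,\dots,x_{2k})$, $Y=(y_0,\dots,y_{2k})$ and $Z=(z_0,\dots,z_{2k})$ such that:

- **(S1)** any $t$ consecutive terms of any one sequence are distinct;
- **(S2)** $y_i$ is adjacent to $x_i$ and $z_i$, and also to $x_{i+1}$ and $z_{i+1}$ if $i<2k$.

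Both properties are symmetric in $X$ and $Z$. Fix one such *strip* $(X,Y,Z)$ for each starting triple. Since lines have bounded size, a given triple occurs as $(x_i,y_i,z_i)$ in only $O(1)$ strips.

Let $\mathcal W$ be the set of sequences of $2k+1$ vertices in which consecutive terms have a common twin. Then $|\mathcal W|=O(n)$, and $X,Z\in\mathcal W$ for every strip. We claim:

> $(*)$ Given $W\in\mathcal W$ and a vertex $v$, only $O(\sqrt n)$ strips have $X=W$ and contain $v$ in $Y$ or $Z$. The same holds with $X$ and $Z$ interchanged.

Indeed, fix the position of $v$, say $v=y_i$ or $v=z_i$. Two entries of the walk $(x_i,y_i,z_i)$ are then known, and the third has at most $K\sqrt n$ possible values. This proves $(*)$.

**Step 3: joining strips.** Sum $(*)$ over all $W\in\mathcal W$ and all terms $v$ of $W$. This shows that only $O(n^{3/2})$ strips fail to have $X,Y,Z$ pairwise vertex-disjoint. Discard these strips.

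Regard each remaining strip as an edge between $X$ and $Z$ in a multigraph on $\mathcal W$. This multigraph has $O(n)$ vertices and $\Omega(n^2)$ edges, so it has a subgraph of minimum degree $\Omega(n)$. By $(*)$, we can walk greedily in this subgraph, avoiding at each step the $O(1)$ vertices of $G$ already used. We obtain pairwise vertex-disjoint sequences $W_0,W_1,\dots,W_{2k}$ such that every $(W_{2j},W_{2j+1},W_{2j+2})$ satisfies (S1) and (S2).

For $0\le a<t$ and $0\le b<k$, map the grid vertex $(a,b)$ to the term of $W_{a+b}$ with index $k+\lfloor(a-b)/2\rfloor$. The grid vertices with a given value of $a+b$ receive distinct consecutive indices, and there are at most $t$ of them. So the map is injective by (S1).

If $a+b$ is odd and $(a,b)$ has index $i$, then each of its grid neighbours is sent to $W_{a+b\pm1}$ with index $i$ or $i+1$. So edges are preserved by (S2). We have found a copy of $H$. ∎

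### 2.3. Cleaning

**Lemma 6.** *Every $n$-vertex graph with more than $(2\sqrt t+3\varepsilon)n^{3/2}$ edges has a nonempty subgraph $J$ without isolated vertices with the following property. For every ordered edge $(u,v)$ of $J$, at least $\varepsilon\sqrt n$ vertices $w\in N_J(u)$ satisfy $\deg_J(v,w)\ge4t$.*

*Proof.* As long as an ordered edge $(u,v)$ violates the condition in the current graph, delete it and charge it to $u$. Suppose that all edges are deleted. Let $r_u$ be the number charged to $u$, and let $R=\sum_u r_u$.

When $(u,v)$ is deleted, list the paths $vuw$ that this deletion destroys. In total, at least $\sum_u\binom{r_u}2$ paths are listed. At each deletion, at most $\varepsilon\sqrt n$ listed paths have endpoints of current codegree at least $4t$. Each other listed path lowers a codegree that is already less than $4t$. This happens fewer than $4t$ times for each unordered pair. Thus
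$$\tfrac12(R^2/n-R)\le\sum_u\binom{r_u}{2}\le\varepsilon\sqrt n\,R+2tn^2.$$
It follows that $R\le(2\sqrt t+2\varepsilon)n^{3/2}+n$, a contradiction. So some edges survive, and they form $J$. ∎

Suppose now, for a contradiction, that
$$e(G)>((2+\sqrt2)\sqrt t+4\varepsilon)n^{3/2}.\tag{2}$$
Apply Lemma 5 and then Lemma 6. All degrees in the resulting graph $J$ lie between $\varepsilon\sqrt n$ and $K\sqrt n$. Moreover:

> $(**)$ For each ordered edge $(u,v)$ of $J$, there are at least $\varepsilon\sqrt n$ vertices $w\in N_J(u)$ such that at least a $1/(4t)$ proportion of $N_J(v)\cap N_J(w)$ are not twins of $u$.

This holds because the common neighbourhood has at least $4t$ elements, of which at most $4t-1$ are twins of $u$.

### 2.4. Ladders without twins

In this subsection, degrees and neighbourhoods refer to $J$.

A *ladder* is a pair of walks $A=(a_1,\dots,a_k)$ and $B=(b_1,\dots,b_k)$ with $a_ib_i\in E(J)$ for all $i$. It is *good* if $a_i$ and $b_{i+1}$ are not twins for any $i<k$.

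Generate a random ladder as follows. Choose $(a_1,b_1)$ to be a uniform ordered edge. Then successively choose $a_{i+1}$ uniformly from $N(a_i)$, and $b_{i+1}$ uniformly from $N(b_i)\cap N(a_{i+1})$. The last set is nonempty because it contains $a_i$. By $(**)$, the ladder is good with probability at least $\kappa$.

The probability of a particular ladder is
$$\frac1{2e(J)}\prod_{i<k}\frac1{\deg(a_i)\deg(b_i,a_{i+1})}.$$
The *half-turn* of a ladder reverses both walks and interchanges them. It preserves goodness and the product of codegrees above. It therefore changes the probability of a ladder by a factor of at most $D$.

**Lemma 7.** *For every $i\le k$,*
$$\mathbb E_A\max_v\mathbb P\big(b_i=v\text{ and the ladder is good}\mid A\big)\le\delta.$$

*Proof.* Define
$$\mu_i(v)=\mathbb P\big(b_i=v,\text{ and }a_j,b_{j+1}\text{ are not twins for any }j<i\mid a_1,\dots,a_i\big).$$
Given $a_1,\dots,a_i$, the rest of $A$ is independent of $b_1,\dots,b_i$. Hence the quantity in the lemma is at most $\mathbb E\|\mu_i\|$. We prove by induction that $\mathbb E\|\mu_i\|\le\theta_i$, with $\theta_i$ as in (1).

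For $i=1$ we have $\|\mu_1\|\le1/(\varepsilon\sqrt n)\le\theta_1$.

Now condition on $a_1,\dots,a_i$, which fixes $\mu_i$. The function $\mu_{i+1}$ depends on the uniform neighbour $z=a_{i+1}$ of $a_i$. It is supported on neighbours $v$ of $z$ that are not twins of $a_i$. For such $v$,
$$\mu_{i+1}(v)=\sum_{u\in N(v)}\frac{\mu_i(u)}{\deg(u,z)}\le\sum_{u\in N(v)}\mu_i(u).\tag{3}$$

For each $z$ for which $\mu_{i+1}$ is not identically zero, let $f(z)$ be a vertex maximizing it. Let $\nu(v)$ be the probability, over $z$, that $f(z)$ is defined and equals $v$. If $f(z)=v$, then $v$ is not a twin of $a_i$, and $z\in N(a_i)\cap N(v)$. Therefore
$$\|\nu\|\le\frac{\eta\sqrt n}{\varepsilon\sqrt n}=\frac\eta\varepsilon.$$

By (3) and Lemma 4,
$$\mathbb E\big[\|\mu_{i+1}\|\mid a_1,\dots,a_i\big]\le\sum_v\sum_{u\in N(v)}\nu(v)\mu_i(u)\le\varphi(\|\mu_i\|+\eta/\varepsilon).$$
Taking expectations and using concavity gives $\mathbb E\|\mu_{i+1}\|\le\varphi(\theta_i+\eta/\varepsilon)=\theta_{i+1}$. ∎

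*Completion of the proof of Theorem 1.* The walk $A$ repeats a vertex with probability $O(n^{-1/2})$. By the half-turn, so does $B$. Hence the family $\mathcal L$ of good ladders whose two rows are paths has probability at least $\kappa/2$.

Prune $\mathcal L$ as follows. Suppose that $A$ is the first row of a remaining ladder, and that some set of at most $s$ vertices meets $B$ for every remaining ladder $(A,B)$. Then delete all ladders with first row $A$. Do the same with the roles of the rows interchanged, and continue until neither operation applies.

Each path is treated at most once in each role. By Lemma 7, operations of the first kind remove total probability at most $sk\delta$. By the half-turn, operations of the second kind remove at most $Dsk\delta$. The total loss is at most $\kappa/4$, so a nonempty family $\mathcal L'$ remains.

Every row of a ladder in $\mathcal L'$ can be completed to a ladder of $\mathcal L'$, in the same role, whose other row avoids any prescribed $s$ vertices. We can therefore choose pairwise disjoint paths $R_1,\dots,R_t$ in turn so that
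$$(R_1,R_2),\ (R_3,R_2),\ (R_3,R_4),\ (R_5,R_4),\ \dots\in\mathcal L'.$$
These paths are the rows of a copy of $H$, a contradiction.

Thus (2) is false. Adding back the edges removed in Lemma 3 and letting $\varepsilon\to0$ proves the theorem. ∎

## 3. Proof of Theorem 2

We use the regularization lemma of Erdős and Simonovits in the form proved by Jiang and Seiver [8]. For each $r\ge2$ there is $K=K(r)$ such that the following holds for $c\ge1$ and large $N$. Every $N$-vertex graph with at least $cN^{2-1/r}$ edges has a nonempty subgraph, on $n$ vertices say, with at least $\frac{2c}5n^{2-1/r}$ edges and with maximum degree at most $K$ times its minimum degree.

It is therefore enough to embed $F\Box T\Box S$ in an $n$-vertex graph $G$ with $\Delta(G)\le K\delta(G)$ and $e(G)\ge Cn^{2-1/r}$, where $C$ is a sufficiently large constant. Using natural logarithms, put
$$I=\log\frac{n^2}{2e(G)}\ge0,\qquad \lambda=\log n-rI\ge r\log(2C).$$

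### 3.1. Pointwise information

For finite-valued random variables $X,Y,Z$, define
$$h(X\mid Z)=-\log\mathbb P(X\mid Z),\qquad i(X;Y\mid Z)=h(X\mid Z)-h(X\mid Y,Z).$$
The probabilities are evaluated at the values actually taken, so $h$ and $i$ are *random variables*. They satisfy the usual chain rules pointwise. Also, $i(X;Y\mid Z)$ is symmetric in $X,Y$, and it vanishes if $X$ and $Y$ are independent given $Z$.

Write $U\lesssim V$ if $\mathbb E\max(U-V,0)$ is bounded by a constant depending only on $F,T,S$. In particular, the constant does not depend on $G$ or $C$. Boundedly many such inequalities can be added or chained.

If $g(\cdot\mid z)$ is any probability distribution for each $z$, then
$$h(X\mid Z)\lesssim-\log g(X\mid Z).\tag{4}$$
Indeed, the ratio $R=g(X\mid Z)/\mathbb P(X\mid Z)$ satisfies $\mathbb E\max(\log R,0)\le\mathbb ER\le1$. A special case of (4) is $h(X\mid Y,Z)\lesssim h(X\mid Z)$, that is,
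$$i(X;Y\mid Z)\gtrsim0.\tag{5}$$

### 3.2. Arrays from a Markov chain

Consider a stationary Markov chain on a finite set, with stationary law $\pi$, transition probabilities $p$, and two-step transition probabilities $p_2$. The law of an interior term given all other terms depends only on its predecessor $x$ and its successor $z$. It is
$$q(y\mid x,z)=\frac{p(x,y)p(y,z)}{p_2(x,z)}.$$
Replacing an interior term by a fresh sample from this law preserves the law of the chain.

Given trees $T,S$ with roots $u_0,w_0$, we define a random array $(X_{u,w})$ indexed by $V(T)\times V(S)$. Write $u^-$ and $w^-$ for parents. Sample the entries in order of increasing sum of depths, with fresh randomness each time. For $u\ne u_0$ and $w\ne w_0$:

- $X_{u_0,w_0}$ has law $\pi$;
- $X_{u_0,w}$ is one forward step from $X_{u_0,w^-}$;
- $X_{u,w_0}$ is one step of the time-reversed chain from $X_{u^-,w_0}$;
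- $X_{u,w}$ has law $q(\cdot\mid X_{u,w^-},X_{u^-,w})$.

Fix paths $u_0,\dots,u_a$ and $w_0,\dots,w_b$ from the roots. A *staircase* goes from $(u_a,w_0)$ to $(u_0,w_b)$, with each step decreasing the first index by one or increasing the second index by one.

*Along every staircase, the entries have the law of the stationary chain.* This is clear for the staircase through $(u_0,w_0)$. Every other staircase is reached from it by replacements of the form
$$(u,w^-),(u^-,w^-),(u^-,w)\quad\longrightarrow\quad(u,w^-),(u,w),(u^-,w).$$
No other entry of either staircase depends on the randomness used for $X_{u,w}$. So each replacement is a fresh resampling of an interior term, and preserves the law. This induction also shows that all the required conditional distributions are defined.

### 3.3. Couplings

For a map $A$ defined on the vertices of a graph, let $A^v$ denote its restriction to the vertices other than $v$.

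An *$L$-coupling* is a random pair $(A,B)$ of identically distributed homomorphisms $L\to G$ such that $A(v)B(v)\in E(G)$ for all $v\in V(L)$. Call it *spread* if, for every $v$,
$$h(A(v)\mid A^v)\gtrsim\log n-\deg_L(v)\,I,\tag{6}$$
$$i(B(v);A\mid B^v)\lesssim I,\qquad i(A(v);B\mid A^v)\lesssim I.\tag{7}$$

A uniform ordered edge of $G$ is a spread $K_1$-coupling. Indeed, all its marginal probabilities lie between $1/(Kn)$ and $K/n$. Hence $h(A)\ge\log n-\log K$ and $i(A;B)\le I+2\log K$.

Every coupling defines a stationary Markov chain on homomorphisms whose consecutive pairs have the law of $(A,B)$.

**Lemma 8.** *Let $X_1,\dots,X_\ell$ be the chain of a spread $L$-coupling. For all $j$ and $v$,*
$$h\big(X_j(v)\mid X_j^v,(X_m)_{m\ne j}\big)\gtrsim\log n-\big(\deg_L(v)+\deg_{P_\ell}(j)\big)I.$$

*Proof.* Put $Y=X_j$, $U=(X_m)_{m<j}$ and $W=(X_m)_{m>j}$. Since $U$ and $W$ are independent given $Y$, the chain rule gives
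$$i(Y(v);U,W\mid Y^v)=i(Y(v);U\mid Y^v)+i(Y(v);W\mid Y^v)-i(U;W\mid Y^v).$$

The first term on the right is zero if $j=1$. Otherwise, by the Markov property, it equals $i(Y(v);X_{j-1}\mid Y^v)$, which is $\lesssim I$ by (7). The second term is treated in the same way. By (5), the left side is therefore $\lesssim\deg_{P_\ell}(j)I$. Subtracting it from $h(Y(v)\mid Y^v)$ and using (6) proves the lemma. ∎

**Lemma 9.** *If there is a spread $L$-coupling, then there is a spread $(L\Box P_\ell)$-coupling.*

*Proof.* Apply Section 3.2 to the chain of the given coupling, with the trees $K_2$ and $P_\ell$ rooted at end vertices. We obtain two rows, $\mathbf A=(A_1,\dots,A_\ell)$ and $\mathbf B=(B_1,\dots,B_\ell)$, where $B_1$ is the root entry. For every $j$, the sequence
$$A_1,\dots,A_j,B_j,\dots,B_\ell$$
has the law of the chain. In particular, $\mathbf A$ and $\mathbf B$ are both $\ell$-term stationary chains. Viewed as maps on $L\Box P_\ell$, they form a coupling. Lemma 8 gives (6), so it remains to prove (7).

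Multiplying the sampling probabilities gives
$$\mathbb P(\mathbf A,\mathbf B)=\pi(A_1)\prod_{j\le\ell}p(A_j,B_j)\prod_{j<\ell}\frac{p(A_j,A_{j+1})\,p(B_j,B_{j+1})}{p_2(A_j,B_{j+1})}.$$
Divide by the law of either row. With $A_0$ and $B_{\ell+1}$ interpreted as empty, we get
$$\mathbb P(\mathbf A\mid\mathbf B)=\prod_{j=1}^\ell\mathbb P(A_j\mid A_{j-1},B_j),\qquad
\mathbb P(\mathbf B\mid\mathbf A)=\prod_{j=1}^\ell\mathbb P(B_j\mid A_j,B_{j+1}).\tag{8}$$

Fix $j$ and $v$, and let $\mathbf B^-$ be $\mathbf B$ with the single entry $B_j(v)$ omitted. In the first product in (8), this entry occurs only in the $j$th factor. Replace that factor by $\mathbb P(A_j\mid A_{j-1},B_j^v)$. The result is a probability distribution for $\mathbf A$ that depends only on $\mathbf B^-$. (Conditional laws given null events are defined arbitrarily.) Hence (4) gives
$$i(B_j(v);\mathbf A\mid\mathbf B^-)=h(\mathbf A\mid\mathbf B^-)-h(\mathbf A\mid\mathbf B)\lesssim i(B_j(v);A_j\mid A_{j-1},B_j^v).$$

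The variables $A_{j-1},A_j,B_j$ are consecutive terms of the chain. So the chain rule and the Markov property give
$$i(B_j(v);A_j\mid A_{j-1},B_j^v)=i(B_j(v);A_j\mid B_j^v)-i(B_j(v);A_{j-1}\mid B_j^v).$$
This is $\lesssim I$, by (5) and by (7) for the original coupling. We have proved the first inequality in (7) for $(\mathbf A,\mathbf B)$.

The second inequality follows in the same way from the second product in (8). There $A_j(v)$ occurs only in the $j$th factor, and $A_j,B_j,B_{j+1}$ are consecutive terms of the chain. ∎

### 3.4. The embedding

Starting from $K_1$ and applying Lemma 9 once for each path factor of $F$, we obtain a spread $F$-coupling. Apply Section 3.2 to its chain and the trees $T,S$. Any two entries adjacent in $T\Box S$ are consecutive on some staircase. Therefore
$$\Phi(v,u,w)=X_{u,w}(v)$$
is a random homomorphism from $F\Box T\Box S$ to $G$. We show that it is injective with positive probability.

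Fix an entry $Y=X_{u,w}$ and a vertex $v\in V(F)$. Let $Z$ consist of $Y^v$ and all entries sampled before $Y$. Given the earlier entries, the law of $Y$ depends only on the at most two entries used to sample it. Together with $Y$, these form consecutive terms of the chain. Lemma 8 therefore gives
$$h(Y(v)\mid Z)\gtrsim\log n-(\Delta(F)+2)I=\lambda.$$

By Markov's inequality, $h(Y(v)\mid Z)<\lambda/2$ has probability at most $c_0/\lambda$, where $c_0$ depends only on $F,T,S$. Outside this event, the value taken by $Y(v)$ has conditional probability at most $e^{-\lambda/2}$. Thus, for every vertex-valued function $f$,
$$\mathbb P\big(Y(v)=f(Z)\big)\le c_0/\lambda+e^{-\lambda/2}.$$

For any two distinct vertices of $F\Box T\Box S$, the image of one is a function of the variable $Z$ associated with the other. Consequently
$$\mathbb P(\Phi\text{ is not injective})\le|V(F\Box T\Box S)|^2\big(c_0/\lambda+e^{-\lambda/2}\big).$$
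Since $\lambda\ge r\log(2C)$, this is less than $1$ when $C$ is sufficiently large. This proves the general bound.

The two special cases follow by taking $F=F_t^{(d-2)}$ with $T=S=P_t$, and $F=Q_{d-2}$. These graphs have maximum degree at most $2d-4$ and $d-2$, respectively. ∎
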